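\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\Cupp}{{\cup}}
\newcommand{\Capp}{{\cap}}

\begin{document}

\title{Khovanov homology and overtwisted branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We construct transverse knots whose Khovanov-homological invariant $\psi$ is non-zero,
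although all of their cyclic branched covers are overtwisted. Rasmussen's bound on the self-linking number
is sharp for these knots, and every odd integer occurs as their self-linking number. Thus the collapsing
hypothesis in the tightness criterion of Roberts and Plamenevskaya cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

This paper shows that the transverse invariant in Khovanov homology cannot, by itself, certify tightness of a
branched double cover. For a transverse link $K$ in $(S^3,\xi_{std})$, let $\psi(K)$ be Plamenevskaya's class in
reduced Khovanov homology \cite{Pl1}, and let $c(\xi_K)\in\HF(-\Sigma(K))$ be the contact invariant \cite{OS1} of
the branched double cover. Plamenevskaya \cite{Pl2} conjectured that the two classes are related by the spectral
sequence of Ozsv\'ath and Szab\'o \cite{OS2}, and Roberts \cite{Ro} established this relation. In \cite{Pl3},
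Plamenevskaya deduced that $\psi(K)\neq0$ implies $c(\xi_K)\neq0$, and hence tightness of $\xi_K$, \emph{provided
that the spectral sequence collapses at $E^2$}. Baldwin and Plamenevskaya \cite{BP} extended the criterion to
arbitrary open books, under the same hypothesis.

One would like to drop that hypothesis. Failing this, one might hope to deduce at least tightness from the
stronger assumption $sl(K)=s(K)-1$, where $s$ is Rasmussen's invariant \cite{Ra}. We prove that neither is possible.

\begin{theorem}\label{main} For every odd integer $\ell$ there is a transverse knot $K$ with $sl(K)=\ell$
such that
\begin{enumerate}
\item $sl(K)=s(K)-1$, and in particular $\psi(K)\neq0$;
\item the $n$-fold cyclic branched cover of $K$ is overtwisted for every $n\geq2$, and in particular
$c(\xi_K)=0$.
\end{enumerate}
\end{theorem}

The classes $\psi$ and $c$ are taken with $\ZZ/2$ coefficients. Our statements about $s$ hold over every field.

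To our knowledge, no transverse link with $\psi\neq0$ and $c=0$ was known before. The opposite behavior was
found by Baldwin \cite[Section 3]{Pl3}, so neither invariant determines whether the other vanishes. The usual
source of overtwisted covers is a non-right-veering braid, but such braids have $\psi=0$; so do the right-veering
knots with overtwisted covers exhibited in \cite{Pl4}.

Our knots come from the following construction. Let $Q$ be a transverse link, and let $L$ be a Legendrian knot in
its complement. In Section~\ref{contact} we describe a thin annulus with core $L$ and framing $tb(L)+1$ whose
oriented boundary $A(L)$ is a two-component transverse link.

\begin{theorem}\label{ot} The link $Q\cup A(L)$ has self-linking number $sl(Q)-2$. Its $n$-fold cyclic branched
cover is overtwisted whenever $n$ does not divide $\lk(L,Q)$.
\end{theorem}

It turns out that Khovanov homology can miss this obstruction. Write $\Delta^2$ for the positive full twist.

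\begin{theorem}\label{sharp} Let $a\geq2$ and $m=2a+1$. Let $Q$ be a transverse knot which is the closure of an
$m$-braid $\beta=\beta'\Delta^4$, with $\beta'$ positive. Let $L$ be the Legendrian unknot that projects to a figure
eight with $a$ strands of $Q$ in one lobe and $a+1$ strands in the other (see Section~\ref{khovanov}). Then
$\lk(L,Q)=\pm1$ and
$$
s(Q\cup A(L))=s(Q)-2 .
$$
Moreover, the Khovanov homology of $Q\cup A(L)$ vanishes in homological degrees below $-2$.
\end{theorem}

The last assertion shows that $\psi$ can die on the first page where this is possible.

\begin{cor}\label{degree} Let $K$ be a transverse link with $\psi(K)\neq0$. If $Kh^i(K)=0$ for all $i\leq-2$,
then $c(\xi_K)\neq0$. The conclusion fails if $-2$ is replaced by $-3$: for the links of Theorem~\ref{sharp},
$\psi$ is a non-zero element of the image of the differential on $E^2$.
\end{cor}

The first half of the corollary is an immediate consequence of \cite{Ro,BP}; the second half is new.

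Several ideas in the proofs have precedents. That an overtwisted disk can appear when a tight manifold is unwrapped
goes back to Gompf \cite{Go}; for complements of transverse links, see Ito and Kawamuro \cite{IK}. Our disk was
suggested by Wand's overtwisted regions \cite{Wa}. The dependence of $s$ on the framing of an antiparallel double
was studied in \cite{HO,LZ}. Using full twists to discard tangles with turnbacks is the idea behind the categorified
projectors of \cite{CK,Roz}. None of the proofs uses a computer. In Section~\ref{examples} we combine the two
theorems and turn the resulting links into knots.

\section{Vanishing of the contact invariant}\label{contact}

We begin with the annulus. Identify a neighborhood of $L$, disjoint from $Q$, with
$\{x^2+y^2\leq4\}\times\RR/2\pi\ZZ$, so that $L=\{x=y=0\}$ and the contact structure is the kernel of
$\alpha=\cos\theta\,dx-\sin\theta\,dy$. Let $N$ be the annulus parametrized by
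$$
(t,\theta)\mapsto\big(t+\tfrac12t\sin\theta,\ \tfrac12t\cos\theta,\ \theta\big),\qquad |t|\leq1,
$$
and oriented by $dt\wedge d\theta$. It gives $L$ the product framing. The contact planes make one left-handed turn
with respect to this framing, which is therefore $tb(L)+1$. We have
$$
\alpha|_N=\cos\theta\,dt+\tfrac12t\,d\theta ,
$$
so both components $A_1$, $A_2$ of $A(L)=\partial N$ are positively transverse.

The characteristic foliation of $N$ is directed by $\frac12t\,\partial_t-\cos\theta\,\partial_\theta$. It has two
singular points: a source $e=(0,\pi/2)$, and a saddle $h=(0,-\pi/2)$ with negative divergence. Both stable
separatrices of $h$ come from $e$. The unstable separatrices run along $\theta=-\pi/2$, one to $A_1$ and one to $A_2$.
All other leaves go from $e$ to $\partial N$.

We will detect overtwistedness by the following form of Giroux's criterion.

\begin{lemma}\label{trap} Let $S$ be a compact oriented surface with boundary, embedded in a contact $3$-manifold.
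Suppose that its characteristic foliation has, in the interior of $S$, a source $e$, a sink $e'$, and two negative
saddles $h$, $h'$ with the following properties. One leaf leaving $e$ converges to $h$, and one converges to $h'$.
All other leaves leaving $e$, and all four unstable separatrices of $h$ and $h'$, converge to $e'$. Then the
contact manifold is overtwisted.
\end{lemma}

\begin{proof} The boundary of a thin collar $S\times[0,\varepsilon]$, with its corners rounded, is a closed oriented
surface that contains the configuration in the statement. This configuration persists under small perturbations, so
we may assume that the foliation of the closed surface is Morse--Smale. The surface is then convex \cite{Gi1}. Its
positive region $R_+$ is a regular neighborhood of the union of the sources, the positive saddles with their stable
separatrices, and the repelling closed leaves; $R_-$ has the symmetric description.

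No leaf goes from $e$ to a positive saddle, so the component of $R_+$ containing $e$ is a disk. The region $R_-$ is
not a disk, since the unstable separatrices of $h$ form a loop in its spine. Thus a dividing curve bounds a disk,
and the surface is not a sphere with a single dividing curve. By Giroux's criterion \cite{Gi2} (see also
\cite[Section 4.8]{Ge}), such a surface has no tight neighborhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ot}] Put $K=Q\cup A(L)$ and $w=\lk(L,Q)$. The source and the negative saddle of
$N$ each contribute $-1$ to the self-linking number of $\partial N$. Since $N$ is disjoint from $Q$, we get
$sl(K)=sl(Q)-2$. Note also that $\lk(L,K)=w$, because $A_1$ and $A_2$ are oppositely oriented parallel copies of $L$.

Near each $A_i$ choose coordinates $(\varphi,r,\vartheta)$, with $\varphi,\vartheta\in\RR/2\pi\ZZ$, in which
$A_i=\{r=0\}$ and $\xi_{std}=\ker(d\varphi+r^2d\vartheta)$. After a small isotopy of $N$, which does not change the
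qualitative picture above, we may assume that $N=\{\vartheta=0\}$ there. The leaves of $N$ near $A_i$ are then the
rays $\varphi=\mathrm{const}$. We arrange that the separatrix of $h$ arrives at $\varphi=0$. On both components,
$\partial_\vartheta$ is the positive normal of $N$.

Let $\pi$ be the $n$-fold cyclic branched covering, where $n$ does not divide $w$. Outside an arbitrarily thin
neighborhood of the branch locus, its contact structure is the pull-back of $\xi_{std}$ \cite{HKP}. Let $g$ be the deck
transformation given by a positive meridian, and let $\tilde N$ be the preimage of the interior of $N$. The unstable
separatrices cut $\tilde N$ into cells, each containing one lift of $e$. Fix a cell $C$, with source $\tilde e$. The
saddles $\tilde h$ and $\tilde h'$ on its two sides differ by $g^{\pm w}$, so they are \emph{distinct}. This is the only
place where the hypothesis on $n$ is used. We now build a surface as in Lemma~\ref{trap}.

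First we move the four unstable separatrices of $\tilde h$ and $\tilde h'$ into $C$. Pick a point on each of them, away
from the singular points and from the coordinate neighborhoods. Near such a point there are coordinates $(u,v,z)$ in which
the contact structure is $\ker(du+z\,dv)$ and $\tilde N=\{z=0\}$. Replace this piece of $\tilde N$ by the graph of a small
bump function $f(u,v)$. The leaves now satisfy $du=-f\,dv$, so the sign of $f$ decides to which side the separatrix moves.
We keep the name $\tilde N$ for the perturbed surface. It has two properties.
\begin{enumerate}
\item[(a)] For some $\delta>0$, the four separatrices, and all leaves leaving $\tilde e$ except the two that converge to
$\tilde h$ and $\tilde h'$, reach the branch locus inside $C$ at points with $\delta\leq\varphi\leq2\pi-\delta$.
\item[(b)] Every leaf that reaches the branch locus inside the cell $gC\neq C$, with $0<\varphi<2\pi$, still comes from
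$g\tilde e$. Indeed, a separatrix bounding $gC$ either has not moved or has moved away from $gC$.
\end{enumerate}

Next we connect $C$ to $gC$ by going once around each $A_i$. Over $0<\varphi<2\pi$, the cover has coordinates
$(\varphi,r,\vartheta)$ with $\vartheta\in\RR/2\pi n\ZZ$, in which $C$ is given by $\vartheta=0$ and $gC$ by
$\vartheta=2\pi$. Choose a small $\rho>0$ with $2\pi\rho^2<\delta/4$. Let $\gamma$ be a smooth embedded arc in
$\{\rho/2\leq r\leq\rho,\ 0\leq\vartheta\leq2\pi\}$ along which $\vartheta$ is non-decreasing, which starts at $r=\rho$
with a segment of the ray $\vartheta=0$, and which ends at $r=\rho$ with a segment of the ray $\vartheta=2\pi$. Consider the
strip
$$
B_i=[\delta/2,\,2\pi-\delta/2]\times\gamma .
$$
Its foliation is non-singular and is given by $d\varphi=-r^2d\vartheta$. A leaf that enters with
$\delta\leq\varphi\leq2\pi-\delta$ therefore crosses the strip, and its $\varphi$-coordinate changes by less than $\delta/4$.

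Take the closure of the union of the leaves leaving $\tilde e$, and cut it off at $r=\rho$. Continue these leaves, including
the four separatrices, across $B_1$ and $B_2$. Then follow them backwards along $\tilde N$; by (a) and (b) they all converge
to $g\tilde e$. Let $S$ be a small neighborhood of the resulting compact set. It consists of a piece of $\tilde N$ containing
$\tilde e$, $\tilde h$, $\tilde h'$, a disjoint piece of $\tilde N$ containing $g\tilde e$, and pieces of the two strips, so it
is embedded. Each strip leaves $C$ on its positive side and arrives at $gC$ from its negative side. Hence $S$ has an orientation
that agrees with that of $\tilde N$ on the first piece and is opposite to it on the second. With this orientation $g\tilde e$ is
a sink, and Lemma~\ref{trap} applies.
\end{proof}

To pass from links to knots we need to attach bands without disturbing $S$.

\begin{lemma}\label{bands} Let $K=Q\cup A(L)$, and let $J$ be any transverse link, possibly empty, placed in a small Darboux
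ball away from $K\cup N$. The components of $K\sqcup J$ can be joined into a transverse knot $K'$ by oriented band surgeries,
each of which raises $sl$ by one, so that the $n$-fold cyclic branched cover of $K'$ is overtwisted for all $n$ not dividing
$\lk(L,Q)$.
\end{lemma}

\begin{proof} The bump functions, the constants $\delta$ and $\rho$, and the arc $\gamma$ in the preceding proof can be chosen
in $S^3$, independently of $n$. Let $Z\subset S^3\setminus K$ be the union of the part of $N$ outside $\{r<\rho\}$, the graphs of
the bump functions, and the projections of the strips. This compact set contains $\pi(S)$ for every $n$. It lies in a thin regular
neighborhood of $N$, and it misses the rays $\{\varphi=0,\ \vartheta=\pi\}$, which lead from $A_1$ and $A_2$ out of that
neighborhood. So all components of $K\sqcup J$ lie in one component of $S^3\setminus Z$. Join them in a tree-like pattern by
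disjoint arcs that miss $Z$, and make the arcs Legendrian by a $C^0$-small isotopy.

After a small transverse isotopy near its ends, each arc has a neighborhood modeled on a neighborhood of the segment
$[-1,1]\times\{0\}\times\{0\}$ in $(\RR^3,\ker(dz+x\,dy-y\,dx))$, with the link given by the vertical lines through the endpoints.
Over $|z|\leq\varepsilon$, replace these lines by the curves
$$
z\mapsto\big(\pm\cos f(z),\ \pm\varepsilon\sin f(z),\ z\big),
$$
where $f$ increases from $0$ to $\pi$. The contact form takes the value $1+\varepsilon f'>0$ on them. This inserts one positive
crossing between two parallel strands, so it is an oriented band surgery that raises $sl$ by one.

The knot $K'$ differs from $K$ only inside disjoint balls that miss $Z$, and inside the ball containing $J$. A loop near $Z$ thus
has the same linking number with $K'$ as with $K$. The two branched covers therefore agree over a neighborhood of $Z$, and the
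cover of $K'$ still contains $S$.
\end{proof}

\section{Non-vanishing of the transverse invariant}\label{khovanov}

We first fix our conventions for $s$. Let $\kk$ be a field. For an oriented link diagram $D$, let $C(D)$ be the Bar-Natan complex
\cite{BN1}, built from the Frobenius algebra $\kk[H][X]/(X^2-HX)$; here $H$ has quantum degree $-2$. Its homology is denoted by $BN$,
and setting $H=0$ gives the Khovanov complex. Once $H$ is inverted, the homology has a basis of canonical classes indexed by the
orientations of the link, and each class is supported on the corresponding oriented resolution \cite{Lee}. Let $\s_o$ be the class
of the given orientation. Then $s-1$ is the largest quantum degree of an element $H^j\s_o$, $j\in\ZZ$, that lies in
$BN^0/\text{torsion}$. We use the following standard facts \cite{Ra,BW,LNS,Sa}.
\begin{itemize}
\item $s(K\sqcup J)=s(K)+s(J)-1$, and an oriented band surgery changes $s$ by at most one.
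\item A transverse link satisfies $sl\leq s-1$, with equality for closures of positive braids.
\end{itemize}
If $sl(K)=s(K)-1$ over $\ZZ/2$, then $\psi(K)\neq0$. This is the argument of \cite{Pl3}: for a braid diagram, $\s_o$ has quantum degree
$sl$ and reduces to the unreduced class $\psi$ modulo $H$. If that class were zero, $\s_o$ would be divisible by $H$. The reduced class
maps to the unreduced one under the inclusion of complexes, so it is non-zero as well.

We write tangles as words in crossings $\sigma_i^{\pm1}$, cups $\Cupp$ and caps $\Capp$. Words are read from right to left, and drawn
from bottom to top. Let $e_i$ be the cup-cap resolution of $\sigma_i$. For a word $w$, let $\br{w}$ be its complex in Bar-Natan's
category of dotted cobordisms, graded so that
$$
\br{\sigma_i}=(1\to e_i)\ \text{ in degrees }0,1,\qquad \br{\sigma_i^{-1}}=(e_i\to1)\ \text{ in degrees }-1,0 .
$$
Given an orientation of $w$, consider the crossings at which one strand points up and the other down. Let $\nu(w)$ be the number of
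letters $\sigma_i^{-1}$ among them minus the number of letters $\sigma_i$. The usual homological degree is the degree in $\br{w}$ plus
$\nu(w)$. Hence isotopic oriented words have homotopy equivalent brackets, up to a shift by the difference of their values of $\nu$.

Suppose that $w$ has $m$ endpoints at the bottom and $m$ at the top. Call a resolution of $w$ a \emph{through resolution} if, apart from
closed circles, it is the identity tangle. Let $\Phi(w)$ be the complex of vector spaces obtained by keeping only the through resolutions
and assigning $V=\kk[X]/(X^2)$ to each circle. Saddles among circles act as in Khovanov homology. Merging a circle into a strand acts by
$1\mapsto1$, $X\mapsto0$, and splitting a circle off a strand acts by $1\mapsto X$. We write $\supp(w)$ for the set of degrees in which
$\Phi(w)$ has non-zero homology. Clearly $\Phi(ww')=\Phi(w)\otimes\Phi(w')$.

The complex $\Phi(w)$ is the image of $\br{w}$ under an additive functor. Indeed, a morphism between crossingless tangles without circles
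has quantum degree at most zero, and has degree zero only if it is a scalar multiple of an identity morphism. The functor sends the identity
tangle to $\kk$, and kills all other such tangles and all morphisms of negative degree. It follows that $\Phi$ respects homotopy equivalences.
Moreover, any non-zero entry in the differential of $\Phi(w)$ comes from an isomorphism in $\br{w}$, once circles are removed by delooping.
Cancelling these isomorphisms \cite{BN2}, we obtain:
\begin{equation}\label{minimal}\tag{$*$}
\begin{split}
&\text{$\br{w}$ is homotopy equivalent to a complex of circle-free crossingless tangles,}\\
&\text{in the same range of degrees, in which the identity tangle occurs}\\
&\text{only in degrees belonging to $\supp(w)$.}
\end{split}
\end{equation}

Let $J_a=\sigma_1\cdots\sigma_a\sigma_a\cdots\sigma_1$ be the braid in which one strand encircles $a$ others. Let $O_a$ be the word obtained
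from $J_a^{-1}$ by closing up the encircling strand with a cup and a cap; it represents a circle around $a$ vertical strands. The resolution
of $O_a$ that uses no $e_i$ spans a subcomplex of $\Phi(O_a)$. Denote the quotient by $Y_a$.

\begin{lemma}\label{circle} For $a\geq1$ we have $\supp(O_a)=\{-2a,0\}$, and the homology of $Y_a$ lies in degrees $-2a$ and $-1$.
\end{lemma}

\begin{proof} Consider a resolution that uses $e_i$ for $i\in I$ in the first half of $J_a^{-1}$, and for $i\in I'$ in the second half. If
$i\in I$ and $i-1\notin I$ for some $i\geq2$, then $e_i$ commutes past the letters on its left and creates a turnback among the $a$ strands.
So a through resolution has $I=\{1,\dots,j\}$, and likewise $I'=\{1,\dots,j'\}$. If $j\geq j'+2$, then $e_j$ commutes past the letters on its
right and again creates a turnback. By symmetry, we must have $|j-j'|\leq1$.

Conversely, these are through resolutions, with one circle if $j=j'$ and none otherwise. Thus $\Phi(O_a)$ is the complex
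$$
V\to\kk^2\to V\to\cdots\to\kk^2\to V
$$
in degrees $-2a,\dots,0$. Up to signs, the maps are $1\mapsto(1,1)$, $X\mapsto0$ and $(x,y)\mapsto(x-y)X$. The complex is exact except at its
two ends. Removing the last term gives the claim about $Y_a$.
\end{proof}

We can now describe the link of Theorem~\ref{sharp}. Put $b=a+1$, so that $m=a+b$. Place $Q$ as a closed braid in a thin neighborhood of the
standard transverse unknot, where the contact form is $dz+x\,dy-y\,dx$. We may assume that over some interval of $z$-values the strands are
vertical and pass through points of the $x$-axis, $a$ of them with $x<0$ and $b$ with $x>0$. Draw a lemniscate with its node at the origin, with
one group of points in each lobe. The lobes have equal areas, so the lemniscate lifts to a Legendrian unknot $L$ with $tb(L)=-1$. Orient $Q$
upward; then $\lk(L,Q)=\pm(b-a)=\pm1$.

Along $L$, the height increases when either lobe is traversed clockwise. The tangle formed by $L$ and the vertical strands is therefore
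$$
\Capp\,G\,\Cupp,\qquad G=J_l^{-1}J_r^{-1}.
$$
Here the cup and the cap lie between the two groups, $J_r$ is the braid $J_b$ in which the right leg of the cup encircles the right group, and
$J_l$ is the corresponding braid on the left. This diagram of $L$ has no self-crossings, and $tb(L)+1=0$. Hence $A(L)$ is its blackboard double.

Let $\Cupp^2$ and $\Capp^2$ denote two nested cups and two nested caps. Let $\tau_l$ and $\tau_r$ be the generators that exchange the two left
legs and the two right legs, and let $J_l$, $J_r$ now involve only the outermost legs. For $j=0,1,2$ set
$$
T_j(a,b)=\Capp^2\;G\;\tau_l^{-1}\tau_r^{-1}\;G\;\tau_r^{\,j}\;\Cupp^2 .
$$
This word makes sense for all $a,b\geq0$. Doubling the encircling strand turns $J_r^{-1}$ into $J_r^{-1}\tau_r^{-1}J_r^{-1}\tau_r$, and similarly
on the left. The half twist $\tau_l$ slides along $\Cupp^2$ to become $\tau_r$. So the double of $\Capp\,G\,\Cupp$ is $T_2(a,b)$, and
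$Q\cup A(L)$ is the closure of $\beta\,T_2(a,a+1)$.

\begin{lemma}\label{gap} Let $a\geq2$, $b=a+1$ and $m=a+b$. Then
$$
\supp(T_1(a,b))\subset\{-2m-2,\,-2m-1\}\cup\{i: i>-2m\}.
$$
\end{lemma}

\begin{proof} For the moment let $a$ and $b$ be arbitrary, and let $j=0$ or $1$. Resolving the last letter $\tau_r$ of $T_{j+1}$ gives a short
exact sequence
\begin{equation}\label{skein}
0\to\br{T_j'}\to\br{T_{j+1}}\to\br{T_j}\to0 ,
\end{equation}
where the degrees of the first term are raised by one. The word $T_j'$ is obtained by cutting the annulus across, so it represents the vertical
strands together with a split unknot. The two edges of the cut annulus are antiparallel, and exactly one of them points down while encircling each
group. Hence $\nu(T_j')=2(a+b)+2-j$. After applying $\Phi$, the first term of \eqref{skein} has homology only in degree
\begin{equation}\label{cut}
-2(a+b)-1+j .
\end{equation}

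Consider first $b=0$ and $a\geq1$. The word $T_2(a,0)$ represents two parallel unlinked circles around $a$ strands, so it is isotopic to $O_aO_a$.
If the circles are oriented oppositely, both words have $\nu=2a$. Lemma~\ref{circle} gives $\supp(T_2(a,0))=\{-4a,-2a,0\}$. Using \eqref{skein} and
\eqref{cut} twice, we get
\begin{equation}\label{oneside}
\supp(T_0(a,0))\subset\{-4a,\,-2a-2,\,-2a-1,\,-2a,\,0\}.
\end{equation}
The same holds for $T_0(0,b)$, with $b$ in place of $a$.

Now let $a,b\geq1$. Let $P_l\subset\Phi(T_0(a,b))$ be spanned by the resolutions that use no $e_i$ in either copy of $J_r^{-1}$, and define $P_r$
symmetrically. These are subcomplexes, and
$$
P_l=\Phi(T_0(a,0)),\qquad P_r=\Phi(T_0(0,b)),\qquad P_l\cap P_r=\Phi(T_0(0,0)).
$$
The last complex lies in degrees $-2,-1,0$. By the Mayer--Vietoris sequence, the homology of $P_l+P_r$ lies in the degrees listed in
\eqref{oneside} for $a$ and for $b$, and in degrees $-3,-2,-1$.

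The quotient by $P_l+P_r$ is spanned by the through resolutions that use some $e_i$ in a copy of $J_l^{-1}$ and some $e_i$ in a copy of $J_r^{-1}$.
Suppose that at least one of $\tau_l^{-1}$, $\tau_r^{-1}$ is resolved as the identity. Then the inner cup and cap contribute only a detour or a
circle. The resolution has the form $\Capp\,(t_l\otimes t_r)\,\Cupp$, where $t_l$ and $t_r$ are non-identity crossingless tangles on $a+1$ and $b+1$
strands, placed side by side. At most $(a-1)+(b-1)$ strands pass through it, so it is not a through resolution.

Thus both $\tau_l^{-1}$ and $\tau_r^{-1}$ are resolved as cup-caps, and we are looking at a resolution of $(\Capp\,G\,\Cupp)(\Capp\,G\,\Cupp)$. By the
same count, neither factor can use an $e_i$ on both sides. So one factor uses them only on the left, and the other only on the right. The quotient is
therefore the direct sum of two copies of $Y_a\otimes Y_b$, with degrees lowered by two. By Lemma~\ref{circle}, its homology lies in degrees
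$$
-2(a+b)-2,\quad -2a-3,\quad -2b-3,\quad -4 .
$$

Finally, let $b=a+1$ and $a\geq2$. Apart from $-4a=-2m+2$ and $-4b=-2(a+b)-2=-2m-2$, every degree that we have found is at least
$$
-2b-3=-2m+(2a-3)>-2m .
$$
Hence $\supp(T_0(a,b))\subset\{-2m-2\}\cup\{i:i>-2m\}$. By \eqref{skein} and \eqref{cut}, passing to $T_1$ adds at most the degree $-2m-1$.
\end{proof}

We also need the following fact, due to Sto\v{s}i\'c \cite{St}. We include a proof that works over any field.

\begin{lemma}\label{positive} If the knot $Q$ is the closure of a positive braid, then $Kh^j(Q)=0$ for $j<0$ and for $j=1$.
\end{lemma}

\begin{proof} There are no chains in negative degrees. A cycle $x$ of degree one has a component $x_t$ for each crossing $t$. Select one crossing
$\sigma_i$ for each $i$. Deleting the others leaves a diagram of the unknot, whose complex is a quotient of ours and has no homology in degree one.
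After subtracting a boundary, we may thus assume that $x_t=0$ for the selected crossings. Let $t'$ be any other crossing, and let $t$ be the selected
crossing with the same index. The component of $dx$ on the resolution $\{t,t'\}$ is, up to sign, the image of $x_{t'}$ under a comultiplication.
Comultiplication is injective, so $x_{t'}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}] Let $K=Q\cup A(L)$, and let $D$ be the closure of $\beta\,T_2(a,b)$. For the orientation of $K$ we have
$\nu=2m$. Closing up \eqref{skein} for $j=1$ gives
\begin{equation}\label{closed}
0\to C(D')\to C(D)\to E\to0 .
\end{equation}
Here $D'$ is a diagram of $Q\sqcup U$, with $U$ an unknot, and $E$ is the bracket of the closure of $\beta\,T_1(a,b)$ with degrees raised by $2m$.
The diagram $D'$ is the oriented resolution of $D$ at a negative crossing. So the first map preserves the homological degree, lowers the quantum degree
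by one, and takes $\s_o$ to $\s_o$.

We claim that $H^{-1}(E)$ and $H^0(E)$ are torsion modules. The closed component of $T_1$ bounds a M\"obius band, so its two strands are parallel in any
orientation. Every orientation of the closure of $\beta\,T_1$ therefore has $\nu=4a$ or $\nu=4b$. The canonical classes lie in degrees $2m-4a=2$ and
$2m-4b=-2$ of $E$, and the claim follows.

Next we show that $H^0(E)$ is torsion-free. Replace $\br{T_1}$ by a complex $M$ as in \eqref{minimal}, and raise its degrees by $2m$. By Lemma~\ref{gap},
the identity tangle occurs in $M$ only in degrees $-2$, $-1$, and in positive degrees. Since $T_1$ has $4m+2$ negative letters, all terms of $M$ lie in
degrees at least $-2m-2$.

Any term $t$ of $M$ other than the identity has a cup at its top. This cup slides through $\Delta^4$, leaving two full twists on the other $m-2$ strands.
The descending leg of the cup crosses the remaining strands $4(m-1)$ times in $\Delta^4$, so the isotopy raises $\nu$ by $4(m-1)$. All letters that remain
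are positive. Thus $\br{\beta t}$ is homotopy equivalent to a complex in degrees at least $4(m-1)$. Since $m\geq5$, the term $t$ contributes to $E$ only in
degrees at least
$$
4(m-1)-2m-2=2m-6>0 .
$$

For each term $t$ of $M$, cancel all isomorphisms in the complex of the closure of $\beta t$. We obtain a complex of free $\kk[H]$-modules, homotopy
equivalent to $E$. Its generators have bidegrees $(i,j)$, where $i$ is the degree of $t$ and $j$ is a degree in which the closure of $\beta t$ has
Khovanov homology. The total degree is $i+j$, and the differential does not decrease $i$.

A generator with $i+j\leq0$ comes from the identity tangle. So it has $i\in\{-2,-1\}$, and $j\geq0$, $j\neq1$ by Lemma~\ref{positive}. In total degree $-1$
the only possible bidegree is $(-1,0)$, and in total degree $0$ it is $(-2,2)$. The differential from degree $-1$ to degree $0$ would have to decrease $i$,
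so it is zero. Hence $H^0(E)$ is a submodule of a free module. Being also torsion, it vanishes.

By the long exact sequence of \eqref{closed}, the map $BN^0(Q\sqcup U)\to BN^0(K)$ is onto and has torsion kernel. It is thus an isomorphism modulo torsion.
It has quantum degree $-1$ and preserves $\s_o$, so
$$
s(K)=s(Q\sqcup U)-1=s(Q)-2 .
$$
Finally, our model for $E$ has no generators in degrees below $-2$, and $Q\sqcup U$ has no Khovanov homology in negative degrees. Setting $H=0$ in
\eqref{closed} gives the last assertion of the theorem.
\end{proof}

\section{Examples}\label{examples}

We now put the two calculations together, first for links and then for knots.

\begin{example}\label{links} Let $K=Q\cup A(L)$ be any of the links of Theorem~\ref{sharp}. Since $Q$ is a positive braid, Theorems~\ref{ot} and
\ref{sharp} give
$$
sl(K)=sl(Q)-2=s(Q)-3=s(K)-1 .
$$
Hence $\psi(K)\neq0$. Since $\lk(L,Q)=\pm1$, every cyclic branched cover of $K$ is overtwisted, and $c(\xi_K)=0$ by \cite{OS1}.

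For a specific link, take $a=2$ and $\beta=\sigma_1\sigma_2\sigma_3\sigma_4\Delta^4$. Then $Q$ is the $(5,11)$ torus knot, with $sl(Q)=39$. The resulting
three-component link $K_0$ has $sl(K_0)=37$ and $s(K_0)=38$.
\end{example}

\begin{proof}[Proof of Theorem \ref{main}] Call a transverse link \emph{sharp} if $sl=s-1$ over every field. A split union of sharp links is sharp. An
oriented band surgery that raises $sl$ by one also preserves sharpness, because it raises $s$ by at most one and $sl\leq s-1$ always holds.

Let $J$ be a split union of sharp knots, and apply Lemma~\ref{bands} to $K_0\sqcup J$. We get a sharp transverse knot all of whose cyclic branched covers are
overtwisted. If $J$ is empty, two bands are needed, and the knot has $sl=39$. Each component $J_i$ of $J$ changes this number by $sl(J_i)+1$.

The right-handed trefoil is sharp with $sl=1$. The closure of $\sigma_1^{-5}\sigma_2\sigma_1^3\sigma_2$ has $sl=-3$. It is the mirror of $10_{125}$, which is
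quasi-alternating and has $s=-2$ over every field \cite{Pl3,MO}, so it is sharp too. Copies of these two knots change the self-linking number by $+2$ and $-2$
respectively, and every odd value is obtained.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degree}] By \cite{Ro} and \cite[Section 4]{BP}, the spectral sequence of \cite{OS2} comes from a filtered complex
containing a cycle of homological degree zero that represents both $\psi(K)$ in $E^2$ and $c(\xi_K)$ in the total homology. Its classes in the pages $E^k$ are
Baldwin's invariants $\psi^k(K)$ \cite{Ba}. Suppose that $\psi(K)\neq0$ and $c(\xi_K)=0$. Then for some $k\geq2$ the class $\psi^k(K)$ is non-zero and is the
image of an element of $E^k$ of homological degree $-k$. In particular $Kh^{-k}(K)\neq0$, which proves the first statement. For the links of
Example~\ref{links}, Theorem~\ref{sharp} forces $k=2$.
\end{proof}

\begin{remark} The proof of the implication $sl=s-1\Rightarrow\psi\neq0$ in \cite{Pl3} passes from $s$ over $\QQ$ to $s$ over $\ZZ/2$. These invariants are
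now known to differ in general \cite{LS}. This is why we have computed $s$ over all fields at once.
\end{remark}

\begin{remark} Branched covers of quasipositive braids are Stein fillable \cite{HKP}, so none of our transverse knots is quasipositive. We have not tried to
make the examples small. We do not know the least braid index of a transverse link with $\psi\neq0$ and $c=0$, or whether the branched double cover of such a
link can be an $L$-space.
\end{remark}

\begin{thebibliography}{HKP}

\bibitem[Ba]{Ba} J. Baldwin, {\em On the spectral sequence from Khovanov homology to Heegaard Floer homology}, arXiv:0809.3293.

\bibitem[BP]{BP} J. Baldwin, O. Plamenevskaya, {\em Khovanov homology, open books, and tight contact structures}, Adv. Math. {\bf 224} (2010), 2544--2582.

\bibitem[BN1]{BN1} D. Bar-Natan, {\em Khovanov's homology for tangles and cobordisms}, Geom. Topol. {\bf 9} (2005), 1443--1499.

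\bibitem[BN2]{BN2} D. Bar-Natan, {\em Fast Khovanov homology computations}, J. Knot Theory Ramifications {\bf 16} (2007), 243--255.

\bibitem[BW]{BW} A. Beliakova, S. Wehrli, {\em Categorification of the colored Jones polynomial and Rasmussen invariant of links}, Canad. J. Math. {\bf 60} (2008), 1240--1266.

\bibitem[CK]{CK} B. Cooper, V. Krushkal, {\em Categorification of the Jones--Wenzl projectors}, Quantum Topol. {\bf 3} (2012), 139--180.

\bibitem[Ge]{Ge} H. Geiges, {\em An introduction to contact topology}, Cambridge University Press, 2008.

\bibitem[Gi1]{Gi1} E. Giroux, {\em Convexit\'e en topologie de contact}, Comment. Math. Helv. {\bf 66} (1991), 637--677.

\bibitem[Gi2]{Gi2} E. Giroux, {\em Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. {\bf 76} (2001), 218--262.

\bibitem[Go]{Go} R. Gompf, {\em Handlebody construction of Stein surfaces}, Ann. of Math. {\bf 148} (1998), 619--693.

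\bibitem[HKP]{HKP} S. Harvey, K. Kawamuro, O. Plamenevskaya, {\em On transverse knots and branched covers}, arXiv:0712.1557.

\bibitem[HO]{HO} M. Hedden, P. Ording, {\em The Ozsv\'ath--Szab\'o and Rasmussen concordance invariants are not equal}, Amer. J. Math. {\bf 130} (2008), 441--453.

\bibitem[IK]{IK} T. Ito, K. Kawamuro, {\em Twist left-veering open books, overtwistedness, looseness and virtual looseness}, arXiv:1909.05993.

\bibitem[Lee]{Lee} E. S. Lee, {\em An endomorphism of the Khovanov invariant}, Adv. Math. {\bf 197} (2005), 554--586.

\bibitem[LZ]{LZ} L. Lewark, C. Zibrowius, {\em Rasmussen invariants of Whitehead doubles and other satellites}, arXiv:2208.13612.

\bibitem[LNS]{LNS} R. Lipshitz, L. Ng, S. Sarkar, {\em On transverse invariants from Khovanov homology}, Quantum Topol. {\bf 6} (2015), 475--513.

\bibitem[LS]{LS} R. Lipshitz, S. Sarkar, {\em A refinement of Rasmussen's $s$-invariant}, Duke Math. J. {\bf 163} (2014), 923--952.

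\bibitem[MO]{MO} C. Manolescu, P. Ozsv\'ath, {\em On the Khovanov and knot Floer homologies of quasi-alternating links}, arXiv:0708.3249.

\bibitem[OS1]{OS1} P. Ozsv\'ath, Z. Szab\'o, {\em Heegaard Floer homology and contact structures}, Duke Math. J. {\bf 129} (2005), 39--61.

\bibitem[OS2]{OS2} P. Ozsv\'ath, Z. Szab\'o, {\em On the Heegaard Floer homology of branched double-covers}, Adv. Math. {\bf 194} (2005), 1--33.

\bibitem[Pl1]{Pl1} O. Plamenevskaya, {\em Transverse knots and Khovanov homology}, Math. Res. Lett. {\bf 13} (2006), 571--586.

\bibitem[Pl2]{Pl2} O. Plamenevskaya, {\em Transverse knots, branched double covers and Heegaard Floer contact invariants}, J. Symplectic Geom. {\bf 4} (2006), 149--170.

\bibitem[Pl3]{Pl3} O. Plamenevskaya, {\em Khovanov homology and tight contact structures}, arXiv:0802.3835.

\bibitem[Pl4]{Pl4} O. Plamenevskaya, {\em Transverse invariants and right-veering}, arXiv:1509.01732.

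\bibitem[Ra]{Ra} J. Rasmussen, {\em Khovanov homology and the slice genus}, Invent. Math. {\bf 182} (2010), 419--447.

\bibitem[Ro]{Ro} L. Roberts, {\em On knot Floer homology in double branched covers}, arXiv:0706.0741.

\bibitem[Roz]{Roz} L. Rozansky, {\em An infinite torus braid yields a categorified Jones--Wenzl projector}, Fund. Math. {\bf 225} (2014), 305--326.

\bibitem[Sa]{Sa} T. Sano, {\em A description of Rasmussen's invariant from the divisibility of Lee's canonical class}, J. Knot Theory Ramifications {\bf 29} (2020).

\bibitem[St]{St} M. Sto\v{s}i\'c, {\em On conjectures about positive braid knots and almost alternating torus knots}, J. Knot Theory Ramifications {\bf 19} (2010).

\bibitem[Wa]{Wa} A. Wand, {\em Tightness is preserved by Legendrian surgery}, Ann. of Math. {\bf 182} (2015), 723--738.

\end{thebibliography}
\end{document}
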